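# Targeting a Lyapunov Exponent through Adaptive Control: Convergence and Optimal Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an adaptive anti-control law for the logistic map and prove that it attains any prescribed Lyapunov exponent $\lambda^\star\in(0,\ln 2)$ from almost every initial state. At any constant stiffness the error after $n$ steps is $O(n^{-1}\ln n)$, the best order possible with the measurements used. If the stiffness is lowered gradually, but faster than $1/\ln n$, the parameter converges as well, and this threshold is sharp. The limiting map has an absolutely continuous invariant measure with exponent at least $\lambda^\star$, so the chaos survives removal of the control. No added noise is needed, nor any continuity of the exponent in the parameter.

&nbsp;

Adaptive control gives a system parameter an equation of motion of its own. It was first used to hold fixed points and cycles [1,2]. Ramaswamy, Sinha and Gupte [3] turned it to anti-control, and found numerically that it can steer the logistic map to a chosen Lyapunov exponent. In their scheme the parameter keeps fluctuating, and a large stiffness can make the motion unbounded. Later work on lattices [4] and on self-adjusting logistic maps [5] also rests on numerical evidence.

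Rigorous anti-control has taken another route. Chen and Lai [6] make all exponents positive, and Chen and Qiu [7] place them exactly, by adding a state feedback and a modulo operation that act permanently. Convergence theory for slowly adapted parameters typically assumes a regular mean drift [8] or uniformly expanding fast dynamics [9]. The logistic map has neither. Its periodic windows are dense [10], so its exponent is discontinuous at every parameter where it is positive. We know of no earlier proof that an adaptive law of the type in [3] reaches its target for this map.

Here we modify that law and supply such a proof, with the optimal rate. We also obtain something the original scheme does not offer: the parameter settles at a value where the uncontrolled map is at least as chaotic as requested.

Let $f_\alpha$, $a_-\le\alpha\le a_+$, be maps of $[0,1]$. For a controlled orbit let $\lambda_n=\ln|f_\alpha'(x_n)|$, with $\alpha$ the parameter in force at time $n$, and put $S_n=\sum_{i<n}\lambda_i$. The law of [3] is

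$$x_{n+1}=f_{\alpha_n}(x_n),\qquad \alpha_{n+1}=\alpha_n+\epsilon(\lambda^\star-\lambda_n).\tag{1}$$

It gives $n\lambda^\star-S_n=(\alpha_n-\alpha_0)/\epsilon$, so the difficulty lies in controlling the parameter. For the logistic map $f_\alpha(x)=\alpha x(1-x)$, one visit to $|1-2x|<\frac14e^{-4/\epsilon}$ throws $\alpha$ above 4, where $[0,1]$ is no longer invariant.

We therefore hold the parameter over blocks of time, round the measurement, and clip the output. Block $k$ is $t_k\le n<t_{k+1}$, where $t_0=0$ and $t_{k+1}=t_k+L_k$. During this block

$$x_{n+1}=f_{\alpha_k}(x_n),\qquad \alpha_k=\min\{a_+,\max\{a_-,u_k\}\}.\tag{2}$$

At its end the controller is updated from the readings $R_k=\lfloor S_{t_k}\rfloor$:

$$u_{k+1}=u_k+\epsilon_k\,[\lambda^\star L_k-(R_{k+1}-R_k)].\tag{3}$$

With $L_k=1$, constant stiffness, and no rounding or clipping, this is (1). Rounding makes the control locally constant in $x_0$ outside a countable set. Hence $e^{S_n}=|dx_n/dx_0|$, and $S_n/n$ is the true finite-time exponent of the closed loop.

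We consider two schedules.

- **(A)** $\epsilon_k=\epsilon>0$ and $L_k=L\ge L_*$ are constant, with $L_*$ as in Theorem 1.
- **(B)** $L_k$ is nondecreasing, $L_k\to\infty$ and $L_k=o(\ln k)$. The stiffness $\epsilon_k$ is nonincreasing, $\epsilon_k\ln k\to0$, and $\epsilon_k\ge k^{-\gamma}$ for some $\gamma<1$ and all large $k$.

The exponent of the uncontrolled map is

$$\Lambda(\alpha)=\operatorname*{ess\,sup}_x\ \limsup_{n\to\infty}\frac1n\ln|(f_\alpha^n)'(x)|.$$

For the logistic map $\Lambda(4)=\ln2$, and we use two published results. First, $\Lambda<0$ on a dense subset of $[1,4]$, because parameters with an attracting cycle are dense [10]. Second, if $\Lambda(\alpha)>0$, then $f_\alpha$ has an absolutely continuous invariant probability measure, and almost every point has Lyapunov exponent $\Lambda(\alpha)$ [11].

**Theorem 1.** *Let $f_\alpha$ be the logistic family and $0<\lambda^\star<\ln2$. Let $a_+=4$, and let $a_-\in[1,4)$ satisfy $\Lambda(a_-)<\lambda^\star$. There is $L_*=L_*(\lambda^\star,a_-)$ such that the following hold for every $u_0$ and Lebesgue almost every $x_0$.*

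*(a) Under (A), $S_n=n\lambda^\star+O(\ln n)$.*

*(b) Under (B), $S_n=n\lambda^\star+O(2^{L_k}/\epsilon_k)$ for $n$ in block $k$. In particular $S_n/n\to\lambda^\star$.*

*(c) Under (B), $\alpha_k$ converges to a limit $\alpha_\infty$. The map $f_{\alpha_\infty}$ has an absolutely continuous invariant probability measure, and $\Lambda(\alpha_\infty)\ge\lambda^\star$.*

*(d) Under (B), let $W_n$ be the set of initial states whose orbits lie on the same side of $1/2$ as that of $x_0$ at each time $0,\dots,n-1$. Its measure satisfies $-n^{-1}\ln|W_n|\to\lambda^\star$.*

The limit $\alpha_\infty$ and the implied constants depend on $x_0$. Part (d) says that the binary output produces information at exactly the target rate. Since windows are dense, the control range $[a_-,4]$ can be arbitrarily short.

For $a_-=1$ one may take $L_*=\lceil(4/\lambda^\star)\ln(20/\lambda^\star)\rceil$, which is 45 for the target $0.36$ of [3]. In (B), taking $\epsilon_k=1/(\ln k\,\ln\ln k)$ and $L_k=\lceil\log_2\ln\ln k\rceil$ for large $k$ gives a convergent parameter with error $O(\ln n\,(\ln\ln n)^2)$ in $S_n$.

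Neither the rate in (a) nor the condition $\epsilon_k\ln k\to0$ can be improved.

**Theorem 2.** *In the setting of Theorem 1, let $L_k$ be nondecreasing, with $L_k=o(\ln k)$ and $L_k\ge L_*$ for large $k$.*

*(a) If $\alpha_k\in[a_-,4]$ is any function of $R_0,\dots,R_k$, then $\limsup_n|S_n-n\lambda^\star|/\ln n\ge1/2$ for almost every $x_0$.*

*(b) If (3) is used with nonincreasing $\epsilon_k$ and $\liminf\epsilon_k\ln k>0$, then for almost every $x_0$ the sequence $u_k$ does not converge. In particular $\alpha_k$ has no limit in $(a_-,4)$.*

Convergence extends to other families, including multimodal ones. Assume that the maps are $C^3$, with negative Schwarzian derivative off their critical points, and that $f_\alpha(x)$ and $f'_\alpha(x)$ are jointly continuous. Assume also that, for some integer $B\ge3$, each map has fewer than $B$ critical points and $|f_\alpha'|,|f_\alpha''|\le B$. Put $b=\ln B$, enlarging $B$ so that $b>\lambda^\star$. For the logistic family $B=8$.

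**Theorem 3.** *For such a family let $\lambda^\star>\max\{\Lambda(a_-),0\}$, and suppose that $\{\alpha:\Lambda(\alpha)\le0\}$ is dense in $[a_-,a_+]$. Under (B), for every $u_0$ and almost every $x_0$, the parameter converges to a limit $\alpha_\infty$. If $\alpha_\infty<a_+$, then $\Lambda(\alpha_\infty)\ge\lambda^\star$, and $S_n=n\lambda^\star+o(1/\epsilon_k)$ for $n$ in block $k$.*

The mechanism is a ratchet. Sustained stretching requires an interval of states to reach macroscopic size and fold, and at that size it stretches as typical points do. Inside a window this is too little, so the controller raises the parameter. Once the stiffness is small, the parameter cannot travel down across a window. Since windows are dense, it cannot keep oscillating.

Several ingredients have precedents. Counting pieces of bounded distortion goes back to Yomdin, and was used by Burguet and by Delplanque to construct physical measures [12]. That positive exponents force returns to a large scale is due to Keller [11], and to Solano [13] for sequences of maps. Dobbs and Todd [14] proved a static counterpart of Theorem 1(c): a limit of logistic maps whose absolutely continuous invariant measures have entropy bounded away from zero also has such a measure. Gains of order $o(1/\ln k)$ are familiar from stochastic approximation [8].

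We turn to the proofs. Probabilities refer to Lebesgue measure. The letter $C$ denotes constants that may depend on $x_0$ but not on time. A *lap* is a maximal interval without critical points. The iterate $f_\alpha^\ell$ has at most $B^\ell$ laps, and the chain rule gives $|(f^\ell_\alpha)'|\le B^\ell$ and $|(f_\alpha^\ell)''|\le B^{2\ell}$.

A *cell* is an open interval $Z\subset[0,1]$, together with a composition $F$ of maps of the family and an integer $R$, such that $e^R\le|F'|<e^{R+1}$ on $Z$. Its image is $I=F(Z)$ and its *depth* is $d=-\ln|Z|-R$. Then

$$e^{-d}\le|I|\le e^{1-d},\qquad d\ge0.\tag{4}$$

If $x$ is uniform in $Z$, the density of $F(x)$ on $I$ lies between $e^{d-1}$ and $e^d$.

To *split* a cell with $(\alpha,\ell)$, put $G=f_\alpha^\ell\circ F$ and delete the points where $G'=0$ or $\ln|G'|$ is an integer. The remaining components $Z'$, with the map $G$ and the integer $R'=\lfloor\ln|G'|\rfloor$, are the *children*. Negative Schwarzian derivative makes $|G'|^{-1/2}$ strictly convex on each lap. So only countably many points are deleted, and each lap contains at most two children with a given $R'$. Moreover

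$$R'-R\le1+\ln|(f_\alpha^\ell)'(F(x))|\quad\text{for }x\in Z'.\tag{5}$$

For $0<\theta\le1/2$ define the potential

$$V=R+(1-\theta)d=\theta R-(1-\theta)\ln|Z|.$$

Let $\Delta V$ be its change on passing to the child that contains a uniform point of $Z$. Given $K>0$, call a splitting *active* if $d<K\ell$ and $I$ contains a critical point of $f_\alpha^\ell$. Otherwise call it *idle*.

Let $0<\lambda<\lambda^\star$, and let $U$ be a relatively open interval of parameters, possibly empty. The pair $(\lambda,U)$ is *admissible* if there are $\theta$, $K$, $\ell_0$ and $s\in(0,1]$ such that every splitting with $\ell\ge\ell_0$ satisfies

$$\mathbb E\,e^{s\Delta V}\le e^{2sb\ell},\qquad\text{and}\qquad \mathbb E\,e^{s\Delta V}\le e^{s\lambda\ell}\ \text{ if it is idle or }\alpha\in U.\tag{6}$$

Shrinking $U$ preserves admissibility.

**Lemma 1.** *Every pair $(\lambda,\emptyset)$ is admissible, with $s=1$.*

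*Proof.* Take

$$\theta=\frac{\lambda}{2b},\qquad K=1+\frac{2b}{\theta},\qquad C_\theta=\frac{2e^\theta}{1-e^{-\theta}},\qquad \ell_0=\Big\lceil\frac2\lambda\ln C_\theta\Big\rceil.$$

Let $\nu$ be the number of laps of $f_\alpha^\ell$ in $I$, and let $m=\sup_I|(f_\alpha^\ell)'|$. A child has probability $p=|Z'|/|Z|$. Using $p\le1$ and (5), and summing a geometric series on each lap, we get

$$\mathbb E\,e^{\Delta V}=\sum_{Z'}p^\theta e^{\theta(R'-R)}\le C_\theta\,\nu\,m^\theta.$$

We have $\nu,m\le B^\ell$ and $C_\theta B^{\theta\ell}\le e^{\lambda\ell}\le B^\ell$. This proves the first bound in (6), and the second when $I$ contains no critical point. If $I$ contains one and $d\ge K\ell$, then $m\le B^{2\ell}|I|\le B^{2\ell}e^{1-K\ell}$. The choice of $K$ gives $\nu m^\theta\le1$, and $C_\theta\le e^{\lambda\ell}$. ∎

**Lemma 2.** *If $\max\{\Lambda(a),0\}<\lambda<\lambda^\star$, then $(\lambda,U)$ is admissible for some neighbourhood $U$ of $a$.*

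*Proof.* Choose $\max\{\Lambda(a),0\}<\lambda_1<\lambda_2<\lambda_3<\lambda$, and $\zeta>0$ with $e^{\lambda_2}+\sqrt{2\zeta}\,B^2\le e^{\lambda_3}$. Take $\theta$, $K$ and $\ell=\ell_0$ from Lemma 1 applied to $\lambda_1$.

Since $\Lambda(a)<\lambda_1$, there is $A\ge0$ such that $|(f_a^n)'(y)|\le e^{A+\lambda_1n}$ for all $n\ge0$, outside a set $Y$ of measure at most $\zeta e^{-K\ell}$. Let $M$ be a large integer and $N=M\ell$. By continuity there is a neighbourhood $U$ of $a$ such that

$$|(f_\alpha^n)'(y)|\le2e^{A+\lambda_1n}\qquad(\alpha\in U,\ n\le N,\ y\notin Y).\tag{7}$$

Fix $\alpha\in U$ and split any cell $M$ times in succession with $(\alpha,\ell)$. A uniform point selects a chain of cells, with potentials $V_0,\dots,V_M$. By Lemma 1 and Markov's inequality, each of the following statements fails with probability at most $M^{-3}$:

- for given $i<j$: if splittings $i,\dots,j-1$ are idle, then $V_j-V_i\le\lambda_1\ell(j-i)+3\ln M$;
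- for given $i$: $V_{i+1}-V_i\le2b\ell+3\ln M$.

So all of them hold with probability at least $1-2/M$.

If some splitting is active, let $\tau$ and $\sigma$ be the first and last active indices. Given $\tau$ and the cell at that step, the image $y$ of the point has density at most $e^{K\ell}$. Thus $y\in Y$ with probability at most $\zeta$. If $y\notin Y$, then (7), $d_\tau\ge0$ and $d_\sigma<K\ell$ give

$$V_\sigma-V_\tau\le R_\sigma-R_\tau+K\ell\le\lambda_1\ell(\sigma-\tau)+A+2+K\ell.$$

Add the idle stretch before $\tau$, the splitting $\sigma$, and the idle stretch after it. With probability at least $1-\zeta-2/M$,

$$V_M-V_0\le\lambda_1N+9\ln M+(2b+K)\ell+A+2,$$

and this also covers the case with no active splitting. Since $A$ does not depend on $M$, we can fix $M\ge2$ so that $V_M-V_0\le\lambda_2N$ with probability at least $1-2\zeta$.

We also have $\mathbb E\,e^{V_M-V_0}\le B^{2N}$. With $s=1/N$, the Cauchy–Schwarz and Jensen inequalities give

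$$\mathbb E\,e^{s(V_M-V_0)}\le e^{\lambda_2}+\sqrt{2\zeta}\,B^2\le e^{\lambda_3}.$$

Now write a large $L$ as $qN+r$ with $N\le r<2N$. Perform $q$ rounds as above, followed by one splitting with $(\alpha,r)$. Each resulting cell lies in a child of the single splitting $(\alpha,L)$ and has the same $R$, so its potential is at least that of the child. The single splitting therefore satisfies

$$\mathbb E\,e^{s\Delta V}\le e^{\lambda_3q}B^{2sr}\le B^4e^{s\lambda_3L}\le e^{s\lambda L}$$

for large $L$. The remaining bounds in (6) follow from Lemma 1 and Jensen's inequality. ∎

To describe the closed loop, start from $Z_0=(0,1)$ with the identity map. A cell of generation $k$ determines $R_0,\dots,R_k$, hence $\alpha_k$, and we split it with $(\alpha_k,L_k)$. Write $Z_k$, $d_k$ and $V_k$ for the cell containing $x_0$, its depth and its potential. Put

$$E_k=\lambda^\star t_k-R_k,\qquad T_k=\sum_{i<k}\epsilon_iL_i.$$

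Then $u_{k+1}-u_k=\epsilon_k(E_{k+1}-E_k)$, and $T_k\to\infty$ under both schedules.

We need two elementary inequalities. If $w_j=0$ and $w_i\ge-W$ for $j\le i\le k$, summation by parts gives

$$\sum_{i=j}^{k-1}\epsilon_i(w_{i+1}-w_i)\ge\epsilon_{k-1}(w_k+W)-\epsilon_jW.\tag{8}$$

For any $C,c>0$ there is $C'$ such that

$$C\ln i\le c(t_i-t_j)+C'\ln j\qquad(i\ge j\ge2).\tag{9}$$

**Lemma 3.** *Let $(\lambda,U)$ be admissible and $c=(\lambda^\star-\lambda)/2$. Assume (A) or (B), and choose $k_0\ge2$ with $L_k\ge\ell_0$ for $k\ge k_0$. Call block $j\ge k_0$ free if its splitting is active and $\alpha_j\notin U$. Let $j=j(k)$ be the last free block before $k$, or $k_0$ if there is none. Almost surely there is $C$ such that, for all $k>k_0$,*

$$u_k\ge u_j+c\,(T_k-T_j)+\tfrac12\epsilon_{k-1}d_k-C\epsilon_j\ln j.\tag{10}$$

*Proof.* Whether block $i$ is free is decided by $Z_i$. By (6) and Markov's inequality, for $k_0\le i<k$ the probability is at most $k^{-3}$ that none of the blocks $i,\dots,k-1$ is free and

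$$V_k-V_i>\lambda(t_k-t_i)+(3/s)\ln k.$$

Similarly, $V_{i+1}-V_i>2bL_i+(2/s)\ln i$ has probability at most $i^{-2}$. By the Borel–Cantelli lemma, only finitely many of these events occur.

A free block has $V_j\le R_j+KL_j$, while $V_k\ge R_k+d_k/2$ always. Absorb $L_j=o(\ln j)$, the finitely many exceptions and the case $j=k_0$ into $C$. This gives

$$R_k+\tfrac12d_k\le R_j+\lambda(t_k-t_j)+C\ln k.$$

The same inequality holds with any $i\in(j,k]$ in place of $k$, since $j(i)=j$. By (9), the numbers $w_i=E_i-E_j-c(t_i-t_j)$ satisfy $w_i\ge d_i/2-C'\ln j$. Now apply (8) with $W=C'\ln j$. ∎

Lemma 3 shows that $u_k\to\infty$ if only finitely many blocks are free. Under (B), it holds almost surely for all admissible pairs with rational $\lambda$ and rational endpoints at once.

Use Lemma 2 to fix an admissible pair with $a_-\in U$, and let $L_*$ be its $\ell_0$. For this pair a free block has $u_j>a_-$. Put $A_k=\ln(k+2)$ under (A) and $A_k=1$ under (B). Then (10) gives, for large $k$,

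$$\epsilon_{k-1}d_k\le2u_k+CA_k,\qquad\text{and hence}\qquad u_k\ge-CA_k.\tag{11}$$

Under (B) it also gives $\liminf u_k\ge a_-$.

For the logistic map with $a_-=1$ we can use the pair $(\lambda^\star/2,\emptyset)$ instead. Indeed $|f_1'|\le1$, so $u_k$ increases whenever $u_k\le1$. Its downward steps are bounded by (5), so it is bounded below, and (11) again follows from (10). In this case $C_\theta\le2e^{2\theta}/\theta<20/\lambda^\star$, which yields the explicit $L_*$ quoted above.

Bounds on $u_k$ give bounds on the error. Summing $E_{i+1}-E_i=(u_{i+1}-u_i)/\epsilon_i$ by parts, and using $\lambda_n\le b$ within a block, we find

$$|E_k|\le\frac{2\max_{i\le k}|u_i|}{\epsilon_{k-1}},\qquad |S_n-n\lambda^\star|\le\max\{|E_k|,|E_{k+1}|\}+2bL_k\tag{12}$$

for $n$ in block $k$. If $u_k$ converges and $\epsilon_k\to0$, the same summation applied to $u_i-\lim u_k$ gives $E_k=o(1/\epsilon_{k-1})$.

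*Proof of Theorem 3.* Let $u_*=\liminf u_k\ge a_-$. If $u_*\ge a_+$, then $\alpha_k\to a_+$. So assume $u_*<a_+$, and suppose that $\limsup u_k>u_*+2\kappa$ for some $\kappa>0$.

Fix a rational $\lambda\in(0,\lambda^\star)$, and put

$$c=(\lambda^\star-\lambda)/2,\qquad \delta=\min\{\kappa,\ c\kappa/(4b),\ a_+-u_*\}.$$

By the density assumption and Lemma 2, there is an admissible pair $(\lambda,U)$ with $U=(a',a'')$, where $a',a''$ are rational and $u_*<a'<a''<u_*+\delta$. Since $u_*$ is finite, infinitely many blocks are free. Thus $j(k)\to\infty$, and the last term of (10) tends to zero.

Take a large $i$ with $u_i>u_*+2\kappa$, and let $k$ be the first later index with $u_k\le a'$. Put $j=j(k)$.

If $j\ge i$, then $u_j>a'$ and $\alpha_j\notin U$, so $u_j\ge a''$. By (10), $u_k\ge a''-o(1)>a'$, a contradiction.

If $j<i$, note that (5) gives $u_l-u_{l+1}\le2b(T_{l+1}-T_l)$ for every $l$. The descent from $u_i$ to $u_k$ therefore requires $T_k-T_i\ge\kappa/(2b)$. By (10),

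$$u_k\ge u_j+\frac{c\kappa}{2b}-o(1)\ge u_*+2\delta-o(1)>a',$$

again a contradiction. Hence $u_k\to u_*=\alpha_\infty$, and the error estimate follows from (12) and the remark after it.

Finally, suppose that $\Lambda(u_*)<\lambda^\star$. Lemma 2 gives an admissible pair with rational data and $u_*\in U$. Only finitely many blocks are free for this pair, which forces $u_k\to\infty$. This is impossible, so $\Lambda(u_*)\ge\lambda^\star$. ∎

*Proof of Theorem 1.* Part (c) follows from Theorem 3, the value $\Lambda(4)=\ln2$, and [10,11]. For (a) and (b) we must bound the excursions of $u_k$ above 4. This takes two estimates.

The first concerns a single block. The derivative $(f_\alpha^L)'$ is a polynomial of degree $q=2^L-1$, with leading coefficient of modulus at least 1. Its modulus is below $\rho^q$ only within distance $\rho$ of a root, hence on a set of length at most $2q\rho$. Given $Z_k$, take $L=L_k$ and $\rho=e^{-d_k}k^{-3}$. The state $x_{t_k}$ lies in this set with probability at most $2^{L_k+1}k^{-3}$, which is summable. So almost surely

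$$E_{k+1}-E_k\le2^{L_k}(d_k+C\ln k)\qquad(k\ge2).\tag{13}$$

The second concerns a stay at $\alpha=4$. With $h(x)=\sqrt{x(1-x)}$ we have $|f_4'|=2(h\circ f_4)/h$, and therefore $|(f_4^T)'|\ge2^T\,h\circ f_4^T$. The invariant density $1/(\pi h)$ of $f_4$ is at least $2/\pi$, and it gives mass at most $2\rho$ to $\{h<\rho\}$. Hence $\{h\circ f_4^T<\rho\}$ has length at most $\pi\rho$, for every $T$.

Given $Z_m$, take $T=t_k-t_m$ and $\rho=e^{-d_m}k^{-3}$. The state $x_{t_m}$ lies in this set with probability at most $\pi k^{-3}$, which is summable over $m<k$. So almost surely, whenever $2\le m<k$ and $\alpha_m=\dots=\alpha_{k-1}=4$,

$$E_k-E_m\le-(\ln2-\lambda^\star)(t_k-t_m)+d_m+C\ln k.$$

Put $c'=(\ln2-\lambda^\star)/2$. Applying (9), and then (8) with $w_i=E_m-E_i-c'(t_i-t_m)$, gives

$$u_k\le u_m-c'(T_k-T_m)+\epsilon_m(d_m+C\ln m).\tag{14}$$

By (14), every run of consecutive indices with $u_k\ge4$ is finite. Consider a run that begins at a large index $m$, so that $u_{m-1}<4$. We bound in turn:

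- $\epsilon_{m-1}d_{m-1}\le CA_m$, by (11);
- $u_m\le C2^{L_{m-1}}A_m$, by (13);
- $\epsilon_md_m\le C2^{L_{m-1}}A_m$, by (11) again;
- $u_k\le C2^{L_{m-1}}A_m$ throughout the run, by (14).

Together with the lower bound in (11), this proves $|u_k|\le C2^{L_{k-1}}A_k$ for all $k\ge1$. Now (12) gives (a) and (b). In (b), the error is $o(n)$ because $2^{L_k}/\epsilon_k\le k^{\gamma+o(1)}$.

For (d) it suffices to take $n=t_k$, since $W_n$ decreases and $t_{k+1}/t_k\to1$. We have $Z_k\subset W_{t_k}$, so $|W_{t_k}|\ge e^{-R_k-d_k}$. By (11) and the bound on $u_k$, we have $d_k=o(t_k)$. This gives $\limsup(-n^{-1}\ln|W_n|)\le\lambda^\star$.

For the reverse inequality, fix a binary word of length $t_k$ and count the cells of generation $k$ with this word and with $R_k\ge0$. The word fixes the lap at each splitting. Each cell is therefore determined by its readings and at most two choices per block. By (5), the integers $4L_i-(R_{i+1}-R_i)$ are nonnegative, and their sum is at most $4t_k$. The number of cells is thus at most

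$$Q_k=2^k\binom{4t_k+k}{k}=e^{o(t_k)},$$

where we used $t_k/k\to\infty$. Summing over words, the states with $R_k\ge0$ and $|Z_k|<|W_{t_k}|/(k^2Q_k)$ have measure at most $k^{-2}$. Almost surely, then, $|W_{t_k}|\le k^2Q_k|Z_k|\le k^2Q_ke^{-R_k}$ for large $k$. This proves (d). ∎

*Proof of Theorem 2.* Use the admissible pair that defines $L_*$. Put $g_i=\lambda L_i$ if block $i$ is idle and $g_i=2bL_i$ if it is active. By (6),

$$\exp\Big[s\Big(V_k-V_{k_0}-\sum_{k_0\le i<k}g_i\Big)\Big]$$

is a nonnegative supermartingale, so it is almost surely bounded. If $N_k$ is the number of active blocks before $k$, it follows that

$$R_k\le V_k\le C+\lambda t_k+2bL_kN_k.$$

On the event $R_k/t_k\to\lambda^\star$, we conclude that $N_k\ge k/(CL_k)=k^{1-o(1)}$.

Fix $0<\beta<1$. In an active block $k$, the image of $Z_k$ contains a critical point of $f_{\alpha_k}^{L_k}$. Within distance $k^{-\beta}B^{-2L_k}$ of that point, the derivative has modulus at most $k^{-\beta}$. By (4), (5) and the lower density bound, the event

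$$R_{k+1}-R_k\le1-\beta\ln k$$

has conditional probability at least $e^{-1}k^{-\beta}B^{-2L_k}=k^{-\beta-o(1)}$. The sum of these probabilities over active blocks diverges when $N_k\ge k^{1-o(1)}$. By Lévy's conditional Borel–Cantelli lemma [15], almost surely on the event $R_k/t_k\to\lambda^\star$,

$$E_{k+1}-E_k\ge\beta\ln k-1\quad\text{for infinitely many }k.\tag{15}$$

Since $\ln t_k\sim\ln k$, letting $\beta\to1$ proves (a) on this event. Off the event, (a) is immediate.

In (b), if $u_k$ converged, (12) would give $E_k=O(\ln k)$, and so $R_k/t_k\to\lambda^\star$. By (15), $u_{k+1}-u_k\ge\epsilon_k(\beta\ln k-1)$ would then hold infinitely often. This is incompatible with convergence. ∎

The limits of these results should be noted. They concern the law (2)–(3), and we prove nothing about the long-time behaviour of (1) itself. Like (1), our controller must measure the local stretching along the orbit, although it never uses the function $\Lambda(\alpha)$. The controlled orbit has exponent exactly $\lambda^\star$, but for the frozen map we have shown only $\Lambda(\alpha_\infty)\ge\lambda^\star$. Whether equality holds almost surely remains open. Flows such as the Lorenz system are not treated.

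To summarize, adaptive anti-control of the logistic map provably reaches every exponent in $(0,\ln2)$ once the parameter is held over blocks, the measurement is rounded and the output is clipped. At any constant stiffness it does so at the optimal rate for these measurements. With a gradually decreasing stiffness, the periodic windows force the parameter to converge, and the limiting map remains chaotic with no control at all.
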